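\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\tens}{\mathbin{\bar\otimes}}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Positivity and Jordan form of edge Laplacians on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph theory, edge Laplacian, noncommutative geometry, bimodule connection, Markov chain, Jordan form}

\begin{abstract}
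Majid attached an edge Laplacian to a graph with a metric and a bimodule connection. For one canonical choice of these he proved that its spectrum is positive apart from a simple zero. We extend this, as positivity of real parts, to weighted metrics and to `Markov' connections, whose generalised braiding is a stochastic matrix. Positivity holds on every connected graph and for every positive metric if the diagonal entries of the braiding are at least $2-\sqrt2$, and this constant is optimal. It holds for all Markov connections and all reversible metrics exactly when the graph has no 4-cycle and is not a polygon, and for all Markov connections and all positive metrics exactly when the graph is a tree. We also find the Jordan form for the canonical connection and any positive metric. Majid's sufficient condition for diagonalisability, whose necessity he left open, turns out to be necessary for regular graphs but not in general.
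\end{abstract}
\maketitle

\section{Introduction}

A finite graph determines a differential calculus on the algebra $A$ of functions on its vertices, in which the 1-forms $\Omega^1$ are the linear combinations of directed edges. A metric is then a weight on each directed edge, and a bimodule connection is governed by a `generalised braiding' $\sigma$, which is a matrix acting on paths of length two. From these data Majid \cite{Ma:gra} constructed a Laplace-Beltrami operator $\Delta$ on $\Omega^1$, the {\em edge Laplacian}. His main result \cite[Theorem~4.9]{Ma:gra} concerns a connected graph with all weights 1 and $\sigma=\id$, and makes three assertions. The spectrum of $\Delta$ consists of that of $2L$, where $L$ is the vertex Laplacian, together with each $\deg(x)$ repeated $\deg(x)-1$ times. It is therefore positive except for a simple zero. Finally, $\Delta$ is diagonalisable if these two lists have no common element. Whether this last condition is necessary was left open, with the remark that the examples were consistent with its being so.

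We know of no later strengthening of this theorem. The geometry of graphs has been developed much further \cite{BegMa,BegMa:gra,Ma:tree}, largely in the direction of quantum Levi-Civita connections. Positivity is known for several related operators: connection Laplacians with unitary parallel transport \cite{Ken}, Laplacians of hermitian connections under a divergence condition \cite{MesRen}, the twisted edge Laplacians $\bar\partial^\dagger\bar\partial$ of \cite{JoaRah} and, up to sign, the square of the Dirac operator of \cite{Ma:dir} (which on 1-forms factors through $A$, unlike $\Delta$). In each case the reason is that the operator has the form $T^*T$. This is not available for $\Delta$, which need not be diagonalisable and, as we shall see, can have negative eigenvalues even for the connections of permutation type in \cite{Ma:gra}.

We strengthen all three assertions. After some preparation in Section~2, we introduce in Section~3.1 the {\em Markov connections}, for which $\sigma$ is a stochastic matrix preserving the inverse metric. They form a convex set containing $\sigma=\id$ and, for unit weights, every connection of permutation type defined by $\sigma$ alone. Their spectra can be complex, so we call $\Delta$ {\em stable} if 0 is an algebraically simple eigenvalue and all other eigenvalues have positive real part. Theorem~\ref{disc} applies to every connected graph, positive metric and Markov connection. It places the second part of the spectrum in explicit discs about the weighted degrees, of radius zero when $\sigma=\id$. It also proves stability when the diagonal entries of $\sigma$ are at least $2-\sqrt2$, and shows that no smaller constant will do. In Section~3.2 we remove the restriction on the diagonal for reversible metrics and connections that move only paths of the form $x\to y\to x$. Theorem~\ref{return} gives a sharp lower bound on the second part of the spectrum in this case, and stability with a single exception, the Maurer-Cartan connection on a polygon.

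Section~4.1 contains our main result, Theorem~\ref{main}, which determines the graphs on which stability does not depend on the choices made. These are the trees if all positive metrics are allowed, and the graphs with no 4-cycle, other than polygons, if the metric is reversible. In Section~4.2 we return to $\sigma=\id$. Theorem~\ref{jordan} gives the Jordan form for any positive metric, and hence an exact criterion for diagonalisability. Majid's condition is necessary for regular graphs and in some other cases (Corollary~\ref{nec}), but a tree with five vertices shows that it is not necessary in general (Example~\ref{broom}).

\section{General framework}

Sections~2.1 and~2.2 recall definitions from \cite{Ma:gra} and some standard facts. Section~2.3 puts the edge Laplacian in the form that we will use.

\subsection{} Throughout, $\Gamma$ is a finite connected simple graph with vertex set $V$, $|V|\ge2$, and $N(x)$ is the set of neighbours of $x$. Each edge gives two arrows $x\to y$ and $y\to x$. A {\em square} in $\Gamma$ is a 4-cycle, not necessarily induced, and a {\em polygon} is a cycle graph. Let $A=\C(V)$, with basis $\{\delta_x\}$. The bimodule $\Omega^1$ has a basis $\{\omega_{xy}\}$ labelled by arrows, and
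\[ f\omega_{xy}=f(x)\omega_{xy},\quad \omega_{xy}f=f(y)\omega_{xy},\quad \extd f=\theta f-f\theta,\quad \theta=\sum_{x\to y}\omega_{xy}.\]
We write $\tens$ for $\otimes_A$. The elements $\omega_{xyz}=\omega_{xy}\tens\omega_{yz}$ for 2-steps $x\to y\to z$, with $z=x$ allowed, are a basis of $\Omega^1\tens\Omega^1$. We identify $\Omega^1_x=\delta_x\Omega^1$ with the functions on $N(x)$, so that a 1-form is $u=\sum_xu_x$ with $u_x=\sum_yu_x(y)\omega_{xy}$. The constant function 1 on $N(x)$ is $\theta_x=\delta_x\theta$, and the $\theta_x$ span $A\theta$.

A {\em positive metric} is given by weights $\lambda_{xy}>0$ on the arrows (written $g_{y\to x}$ in \cite{Ma:gra}), through its inverse $(\ ,\ ):\Omega^1\tens\Omega^1\to A$. This map, the weighted degree and the vertex Laplacian are
\[ (\omega_{xy},\omega_{yz})=\lambda_{xy}\delta_{x,z}\delta_x,\quad d_x=\sum_{y\in N(x)}\lambda_{xy},\quad (Lf)(x)=\sum_{y\in N(x)}\lambda_{xy}(f(x)-f(y)).\]
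The metric is {\em Euclidean} if all $\lambda_{xy}=1$, {\em edge-symmetric} if $\lambda_{xy}=\lambda_{yx}$, and {\em reversible} if there are $m_x>0$ with
\begin{equation}\label{rev} m_x\lambda_{xy}=m_y\lambda_{yx},\quad\forall\, x\to y.\end{equation}
This is the divergence-compatibility condition of \cite{Ma:dir}. On a tree it can always be solved for $m$ by working outwards from a root.

For large $c$ the matrix $c-L$ is nonnegative and irreducible with row sums $c$. By the Perron-Frobenius theorem \cite{HorJoh}, $c$ is an algebraically simple eigenvalue of it and no eigenvalue has larger modulus. Hence $L$ is stable in the sense of the Introduction. If (\ref{rev}) holds then $L$ is also self-adjoint for the inner product $\sum_xm_x\overline{f(x)}g(x)$.

\subsection{} A bimodule map $\sigma$ on $\Omega^1\tens\Omega^1$, and the bimodule connection that it defines \cite[Theorem~2.1]{Ma:gra}, have the form
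\[ \sigma(\omega_{xyz})=\sum_{w\in N(x)\cap N(z)}\sigma^{x,y,z}_w\omega_{xwz},\quad \nabla u=\theta\tens u-\sigma(u\tens\theta).\]
We set $\sigma^{x,y,z}_w=0$ unless $y,w\in N(x)\cap N(z)$. As in \cite[Section~4.2]{Ma:gra}, `connection' will always mean one of this form with $(\ ,\ )\sigma=(\ ,\ )$, that is,
\begin{equation}\label{sym} \sum_w\lambda_{xw}\sigma^{x,y,x}_w=\lambda_{xy},\quad\forall\, x\to y.\end{equation}
The {\em canonical connection} is $\sigma=\id$. The edge Laplacian $\Delta=(\ ,\ )_{12}\nabla\nabla$, where subscripts indicate tensor factors, is then
\begin{equation}\label{Delta} \Delta u=(\theta,\theta)u-2(\ ,\ )_{12}\sigma_{23}(\theta\tens u\tens\theta)+(\ ,\ )_{12}\sigma_{23}\sigma_{12}(u\tens\theta\tens\theta),\end{equation}
see the proof of \cite[Proposition~4.4]{Ma:gra}. The reader may take this as its definition. Spectra are counted with algebraic multiplicity.

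\subsection{} For each arrow $x\to w$ we define a transport map $P_{wx}:\Omega^1_x\to\Omega^1_w$ by
\begin{equation}\label{P} \sigma(u_x\tens\theta)=\sum_{w\in N(x)}\omega_{xw}\tens P_{wx}u_x,\quad\text{so that}\quad (P_{wx}u_x)(z)=\sum_y\sigma^{x,y,z}_wu_x(y).\end{equation}

\begin{lemma}\label{transport} For every 1-form $u$,
\begin{equation}\label{DP} (\Delta u)_x=\sum_{w\in N(x)}\lambda_{xw}\left(u_x-2P_{xw}u_w+P_{xw}P_{wx}u_x\right).\end{equation}
\end{lemma}
\proof We have $(\theta,\theta)(x)=d_x$, while (\ref{P}) gives
\[ \sigma_{23}(\theta\tens u\tens\theta)=\sum_{x\to w\to z}\omega_{xwz}\tens P_{zw}u_w,\]
\[ \sigma_{23}\sigma_{12}(u\tens\theta\tens\theta)=\sum_{x\to w\to z}\omega_{xwz}\tens P_{zw}P_{wx}u_x.\]
Applying $(\ ,\ )_{12}$ selects $z=x$ with a factor $\lambda_{xw}$. \endproof

\section{Markov connections on graphs}

In this section we prove two sufficient conditions for stability, each valid on any graph and each including the canonical connection with the Euclidean metric.

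\subsection{Location of the spectrum}

\begin{definition} A connection is {\em Markov} if all $\sigma^{x,y,z}_w\ge0$ and $\nabla\theta=0$. The second condition says that $\sum_y\sigma^{x,y,z}_w=1$ for every 2-step $x\to w\to z$. We set
\[ \eps_{xyz}=1-\sigma^{x,y,z}_y,\quad \eps=\max_{x\to y\to z}\eps_{xyz}\in[0,1].\]
\end{definition}

The canonical connection is the case $\eps=0$. If $\sigma$ permutes the $\omega_{xyz}$ then it is of {\em permutation type} in the sense of \cite{Ma:gra}, and it is Markov for the Euclidean metric.

For a Markov connection, $P_{wx}\theta_x=\theta_w$. Hence $\Delta(f\theta)=2(Lf)\theta$ by (\ref{DP}), as already observed in \cite[Proposition~4.3]{Ma:gra}. We write $\equiv$ for equality modulo $A\theta$ and $\Sigma$ for the spectrum of $\Delta$ on $\Omega^1/A\theta$, so that
\begin{equation}\label{split} \Spec(\Delta)=2\Spec(L)\cup\Sigma.\end{equation}
Since $L$ is stable, $\Delta$ is stable iff every element of $\Sigma$ has positive real part.

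For $v\in\Omega^1_x$ let $\osc v=\max_{y,y'}|v(y)-v(y')|$. Then $\max_x\osc u_x$ is a norm on $\Omega^1/A\theta$. The next lemma is the standard estimate behind Dobrushin's ergodicity coefficient \cite{Dob,Sen}.

\begin{lemma}\label{dob} For a Markov connection and $w,y,y'\in N(x)$, there are numbers $c(s,s')\ge0$ for $s,s'\in N(w)$, with sum at most $\max(\eps_{wxy},\eps_{wxy'})$, such that
\[ (P_{xw}v)(y)-(P_{xw}v)(y')=\sum_{s,s'}c(s,s')(v(s)-v(s')),\quad\forall v\in\Omega^1_w.\]
In particular, $\osc P_{xw}v\le\eps\osc v$.
\end{lemma}
\proof The left hand side is $\sum_s(p(s)-p'(s))v(s)$ for the probability vectors $p(s)=\sigma^{w,s,y}_x$ and $p'(s)=\sigma^{w,s,y'}_x$. The positive and negative parts $(p-p')_\pm$ both have sum
\[ \tau=1-\sum_s\min(p(s),p'(s))\le1-\min(p(x),p'(x))=\max(\eps_{wxy},\eps_{wxy'}).\]
Take $c(s,s')=(p-p')_+(s)\,(p-p')_-(s')/\tau$, or $c=0$ if $\tau=0$. \endproof

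\begin{theorem}\label{disc} Let $\Gamma$ have a positive metric and a Markov connection.

(1) The part $\Sigma$ of the spectrum lies in the union, over vertices with $\deg(x)\ge2$, of the discs $|\mu-d_x|\le r_x$, where
\[ r_x=(2+\eps)\max_{y,y'\in N(x)}\sum_{w\in N(x)}\lambda_{xw}\max(\eps_{wxy},\eps_{wxy'})\le(2\eps+\eps^2)d_x.\]
Each connected component of the union contains exactly $\sum(\deg(x)-1)$ elements of $\Sigma$, the sum being over the vertices whose discs form the component.

(2) If $\eps\le\sqrt2-1$ then $\Delta$ is stable.

(3) For every $\eps\in(\sqrt2-1,1]$ there is a graph with Euclidean metric and a Markov connection with this value of $\eps$ for which $\Delta$ has a negative eigenvalue.
\end{theorem}
\proof (1) We use Gershgorin's argument \cite{HorJoh} in the above norm. For fixed $x$ and $y,y'\in N(x)$, write $[v]=v(y)-v(y')$. On $\Omega^1/A\theta$ let $\Delta=D+B$, where $(Du)_x=d_xu_x$. Suppose that $(D+tB)u\equiv\mu u$ with $0\le t\le1$. We scale $u$ so that it has norm 1 and $[u_x]=1$ for some $x,y,y'$. Then $\deg(x)\ge2$ and
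\begin{equation}\label{ger} d_x-\mu=t\sum_w\lambda_{xw}\left(2[P_{xw}u_w]-[P_{xw}P_{wx}u_x]\right).\end{equation}
Since $\osc u_w\le1$ and $\osc P_{wx}u_x\le\eps$, Lemma~\ref{dob} gives $|\mu-d_x|\le r_x$. At $t=0$ the eigenvalues are the $d_x$, each $\deg(x)-1$ times. They move continuously with $t$ and stay in the union of the discs, which gives the count at $t=1$.

(2) Here $2\eps+\eps^2\le1$, so $r_x\le d_x$ and by (1) we need only exclude $0\in\Sigma$. Suppose that $\Delta u\equiv0$ with $u$ of norm 1. We can take $u$ real. Call $(x,y,y')$ {\em extremal} if $u_x(y)-u_x(y')=1$. For any extremal triple, (\ref{ger}) reads
\[ d_x=\sum_w\lambda_{xw}\left(2[P_{xw}u_w]-[P_{xw}P_{wx}u_x]\right)\le(2\eps+\eps^2)d_x\le d_x.\]
Hence $\eps>0$ and
\begin{equation}\label{ext} [P_{xw}u_w]=\eps,\quad [P_{xw}P_{wx}u_x]=-\eps^2,\quad\forall w\in N(x).\end{equation}
Fix one extremal triple and one $w$, and take $c$ from Lemma~\ref{dob}. The first equality forces $\sum c(s,s')=\eps$, with $(w,s,s')$ extremal whenever $c(s,s')>0$. The same equality, applied to such a triple and the neighbour $x$ of $w$, gives $(P_{wx}u_x)(s)-(P_{wx}u_x)(s')=\eps$. Lemma~\ref{dob} with $v=P_{wx}u_x$ now gives $[P_{xw}P_{wx}u_x]=+\eps^2$, contrary to (\ref{ext}).

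(3) Take the complete bipartite graph $K_{n,n}$ with $n$ even. Divide each side into pairs $\{x,\bar x\}$ and choose signs $s(x)=\pm1$ with $s(\bar x)=-s(x)$. For $w,y$ on the same side, let $\chi(w,y)=-1$ if $y\in\{w,\bar w\}$ and $\chi(w,y)=1$ otherwise. Define
\[ \sigma'(\omega_{wxy})=\omega_{wx'y},\quad\text{where }x'\in\{x,\bar x\},\quad s(x')=\chi(w,y)s(w)s(x)s(y).\]
This is an involution of permutation type, and its transport maps are $(P'_{xw}v)(y)=v(x')$. For the 1-form $u_x(y)=s(x)s(y)$, which is not in $A\theta$, we find
\[ (P'_{xw}u_w)(y)=s(w)s(x')=\chi(w,y)u_x(y),\]
\[ (P'_{xw}P'_{wx}u_x)(y)=\chi(x,x')u_w(x')=-\chi(w,y)u_x(y).\]
Now let $\sigma=(1-\eps)\id+\eps\sigma'$. This is Markov, and has the required value of $\eps$ because $\sigma'$ moves $\omega_{wxw}$. The transport maps of $\id$ take values in $A\theta$, so $P_{xw}\equiv\eps P'_{xw}$. Since $\sum_w\chi(w,y)=n-4$, we obtain
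\[ \Delta u\equiv\left(n-(2\eps+\eps^2)(n-4)\right)u.\]
As $2\eps+\eps^2>1$, this eigenvalue is negative for large $n$. \endproof

At $\eps=0$ and the Euclidean metric, part (1) is \cite[Theorem~4.9(1)]{Ma:gra}. At $\eps=1$, the proof of (3) gives a connection of permutation type on $K_{8,8}$ with eigenvalue $-4$. Part (1) is also useful for large $\eps$ when there are few squares. Indeed, $\eps_{wxy}\ne0$ requires that $w=y$ or that $w,x,y$ are consecutive on a square. So if the metric is Euclidean and each edge lies on at most $q$ squares then $r_x\le6(q+1)$. If all degrees exceed this number then $\Delta$ is stable for every Markov connection.

\subsection{Connections of return type}

\begin{definition} A Markov connection is of {\em return type} if $\sigma(\omega_{xyz})=\omega_{xyz}$ whenever $z\ne x$.
\end{definition}

Such a connection is specified by its return blocks $\Pi_x(w,y)=\sigma^{x,y,x}_w$ (we take this term from \cite{Ma:tree}). By (\ref{sym}), $\Pi_x$ can be any stochastic matrix on $N(x)$ for which $w\mapsto\lambda_{xw}$ is stationary. For the Euclidean metric, an example is the cyclic rotation of the edges at each vertex of a graph embedded in an oriented surface. If $\Gamma$ has no square then distinct vertices have at most one common neighbour, so {\em every} Markov connection is of return type. For a 1-form $u$ we put
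\[ k_{xw}=1-\Pi_x(w,w)\in[0,1],\quad h_{xw}=u_x(w)-(\Pi_xu_x)(w).\]
Stationarity gives
\begin{equation}\label{sumh} \sum_w\lambda_{xw}h_{xw}=0,\quad\forall x\in V.\end{equation}

\begin{lemma}\label{Q} For a connection of return type,
\[ \Delta u\equiv\sum_{x\to w}\big(d_xu_x(w)+\lambda_{xw}(k_{wx}h_{xw}+2h_{wx})\big)\omega_{xw}.\]
\end{lemma}
\proof By (\ref{P}), $(P_{wx}u_x)(z)$ is $u_x(w)$ for $z\ne x$ and $(\Pi_xu_x)(w)$ for $z=x$. Thus $P_{wx}u_x=u_x(w)\theta_w-h_{xw}\omega_{wx}$. In the same way $P_{xw}u_w\equiv-h_{wx}\omega_{xw}$, and as a special case $P_{xw}\omega_{wx}\equiv-k_{wx}\omega_{xw}$. Hence $P_{xw}P_{wx}u_x\equiv k_{wx}h_{xw}\omega_{xw}$, and we substitute into (\ref{DP}). \endproof

We will pair the eigenvalue equation with $h$ and use two inequalities, one at each vertex and one on each edge. They are linked by the function $\phi(k)=(3-k)/(1+k)$ on $[0,1]$, which obeys
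\begin{equation}\label{phi} \phi(k)\ge1,\quad 1+\phi(k)=\frac4{1+k},\quad 1-k\phi(k)=\frac{(1-k)^2}{1+k}\ge0.\end{equation}
We also set
\[ t_x=\min\big(d_x,\,2\max_w\lambda_{xw}\big),\quad H_x=\sum_w\lambda_{xw}\overline{h_{xw}}\,u_x(w).\]

\begin{lemma}\label{vertex} At every vertex,
\[ t_x\Re H_x\ge\sum_w\phi(k_{xw})\lambda_{xw}^2|h_{xw}|^2.\]
If equality holds then $k_{xw}=1$ and $2\lambda_{xw}=t_x$ for every $w$ with $h_{xw}\ne0$.
\end{lemma}
\proof We drop the index $x$. Since $\Pi$ is stochastic and $\lambda$ is stationary, we have the usual expression for a Dirichlet form,
\begin{equation}\label{dir} \Re H=\frac12\sum_{w,y}\lambda_w\Pi(w,y)|u(w)-u(y)|^2.\end{equation}
Also $h_w=\sum_{y\ne w}\Pi(w,y)(u(w)-u(y))$, so by Cauchy-Schwarz
\[ |h_w|^2\le k_w\sum_y\Pi(w,y)|u(w)-u(y)|^2.\]
Let $a_w=\lambda_w|h_w|$ and $S=\{w\ |\ a_w\ne0\}$. Then $k_w>0$ on $S$ and
\[ t\Re H-\sum_w\phi(k_w)a_w^2\ge\sum_{w\in S}c_wa_w^2,\quad c_w=\frac t{2\lambda_wk_w}-\phi(k_w)\ge\frac{t-2\lambda_w}{2\lambda_wk_w}.\]
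The last inequality is from (\ref{phi}) and is strict unless $k_w=1$. If $2\lambda_w\le t$ for all $w\in S$ then both claims follow.

Otherwise $2\lambda_v>t$ for some $v\in S$, and we show that $\sum_Sc_wa_w^2>0$. In this case $t=d$ and $b=d-\lambda_v<\lambda_v$. By (\ref{sumh}) and Cauchy-Schwarz,
\[ 0<a_v^2\le\Big(\sum_{w\ne v}a_w\Big)^2\le b\sum_{w\ne v}\frac{a_w^2}{\lambda_w},\]
so in particular $b>0$. For $w\in S\setminus\{v\}$ we have $\lambda_w\le b$ and $k_w\le1$, hence $c_w\ge(d-2b)/(2\lambda_w)>0$. Writing $k=k_v$ and using the inequality of arithmetic and geometric means,
\begin{align*} \frac1{a_v^2}\sum_{w\in S}c_wa_w^2\ge c_v+\frac{d-2b}{2b}&=\frac{1+k}{2k}+\frac12\left(\frac b{\lambda_vk}+\frac{\lambda_v}b\right)-\frac4{1+k}\\
&\ge\frac2{\sqrt k}-\frac4{1+k}\ge0.\end{align*}
Equality in both of the last two steps would need $k=1$ and $b=\lambda_v$, which is excluded. \endproof

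\begin{lemma}\label{edge} For $k,k',r,r'\in[0,1]$ and $a,a'\ge0$,
\[ (\phi(k)+k'r^2)a^2+(\phi(k')+kr'^2)a'^2-2(r+r')aa'\ge0.\]
If equality holds and $a>0$ then $a'>0$ and $r=r'=1$.
\end{lemma}
\proof This quadratic form in $a,a'$ has positive diagonal entries and determinant
\[ F(r,r')=\phi(k)\phi(k')-(1-k'\phi(k'))r^2-(1-k\phi(k))r'^2-rr'(2-kk'rr').\]
The function $p(2-kk'p)$ is strictly increasing for $p\in[0,1]$. With (\ref{phi}), this gives $F(r,r')\ge F(1,1)$, strictly unless $r=r'=1$. Next,
\[ \phi(k)+k'=\frac{2(1+k')+(1-k)(1-k')}{1+k}\ge\frac{2(1+k')}{1+k},\]
and similarly with $k,k'$ interchanged. Hence $F(1,1)=(\phi(k)+k')(\phi(k')+k)-4\ge0$. So the form is positive semidefinite, and definite unless $r=r'=1$. It is clearly positive if $a>0$ and $a'=0$. \endproof

On a polygon with vertices $\Z_n$ we write $e_\pm=\sum_x\omega_{x,x\pm1}$. The connection of return type in which every $\Pi_x$ interchanges $x+1$ and $x-1$ is the {\em Maurer-Cartan connection} of \cite[Proposition~3.10]{Ma:gra} for the group $\Z_n$. It obeys (\ref{sym}) when $\lambda_{x,x+1}=\lambda_{x,x-1}$ for all $x$. If $|V|=2$ then $\Sigma$ is empty and $\Delta$ is stable, so we leave this case aside.

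\begin{theorem}\label{return} Let $\Gamma$, with $|V|\ge3$, have a reversible metric and a connection of return type. Let $\gamma\ge0$ be the minimum of $d_x-t_x$ over vertices with $\deg(x)\ge2$.

(1) Every $\mu\in\Sigma$ obeys $\Re\mu>\gamma$ or $\mu=\gamma$.

(2) $\Delta$ is stable, unless $\Gamma$ is a polygon with the Maurer-Cartan connection. In that case $\Delta$ is equivalent to $2L\oplus2L$ and has two zero modes.

(3) If every matrix $\lambda_{xw}\Pi_x(w,y)$ is symmetric in $w,y$ then the spectrum of $\Delta$ is real, so that $\Delta$ is triangularisable over $\R$.
\end{theorem}
\proof Let $\Delta u\equiv\mu u$ with $u\notin A\theta$. By Lemma~\ref{Q}, for each $x$ the quantity
\begin{equation}\label{eig} (d_x-\mu)u_x(w)+\lambda_{xw}(k_{wx}h_{xw}+2h_{wx})\end{equation}
is independent of $w$. If $h=0$ then $\mu=d_x$ for any $x$ with $u_x$ nonconstant. Such a $\mu$ is real and greater than $\gamma$, so we assume from now on that $h\ne0$. Put $j_{xw}=m_x\lambda_{xw}h_{xw}$, and note that $m_x\lambda_{xw}h_{wx}=j_{wx}$ by (\ref{rev}). We multiply (\ref{eig}) by $m_x^2\lambda_{xw}\overline{h_{xw}}$, sum over $w$ and use (\ref{sumh}), to obtain
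\begin{equation}\label{energy} m_x^2(d_x-\mu)H_x+\sum_w\left(k_{wx}|j_{xw}|^2+2\overline{j_{xw}}j_{wx}\right)=0.\end{equation}

(1) Suppose that $\Re\mu\le\gamma$. For $\deg(x)\ge2$ we have $\Re(d_x-\mu)\ge t_x>0$ and we put $\zeta_x=t_x/(d_x-\mu)$. For $\deg(x)=1$, where $h_{xw}$ and $H_x$ vanish, we put $\zeta_x=0$. In either case $|\zeta_x|^2\le\Re\zeta_x$. Hence $|\zeta_x|\le1$, with equality only if $\zeta_x=1$. Multiply (\ref{energy}) by $\zeta_x$, take real parts and sum over $x$. By Lemma~\ref{vertex},
\begin{align*} 0&=\sum_xm_x^2t_x\Re H_x+\sum_{x\to w}\left(k_{wx}|j_{xw}|^2\Re\zeta_x+2\Re(\zeta_x\overline{j_{xw}}j_{wx})\right)\\
&\ge\sum_{x\to w}\left((\phi(k_{xw})+k_{wx}|\zeta_x|^2)|j_{xw}|^2-2|\zeta_x|\,|j_{xw}|\,|j_{wx}|\right).\end{align*}
In the last sum, the two arrows of an edge together contribute the expression in Lemma~\ref{edge} with $(k,r,a)=(k_{xw},|\zeta_x|,|j_{xw}|)$ and $(k',r',a')=(k_{wx},|\zeta_w|,|j_{wx}|)$. This is nonnegative. So equality holds in Lemma~\ref{vertex} at every vertex and in Lemma~\ref{edge} on every edge, which tells us that
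\begin{equation}\label{rigid} h_{xw}\ne0\quad\Rightarrow\quad k_{xw}=1,\quad 2\lambda_{xw}=t_x,\quad h_{wx}\ne0,\quad\zeta_x=1.\end{equation}
As $h\ne0$, some $\zeta_x=1$. Then $\mu=d_x-t_x\ge\gamma$, and hence $\mu=\gamma$.

(2) If $\Delta$ is not stable then by (1) we can take $\mu=\gamma=0$, and (\ref{rigid}) applies. Consider any $x$ with some $h_{xw}\ne0$. Then $\zeta_x=1$ gives $t_x=d_x$. By (\ref{sumh}) there are at least two such $w$, and each has $\lambda_{xw}=d_x/2$ and $k_{xw}=1$. So $x$ has exactly two neighbours, $\Pi_x$ interchanges them, and both have $h_{wx}\ne0$. By connectedness this holds at every vertex, which is the stated exception. There the formula for $P_{wx}$ in the proof of Lemma~\ref{Q} gives $P_{wx}(e_\pm)_x=(e_\pm)_w$. Hence $\Delta(fe_\pm)=2(Lf)e_\pm$ by (\ref{DP}).

(3) Now each $H_x$ is real. By Lemma~\ref{vertex} it is nonnegative, and positive for some $x$ as $h\ne0$. The sum $\sum_{x\to w}\overline{j_{xw}}j_{wx}$ is also real. Summing (\ref{energy}) over $x$ and taking imaginary parts gives $({\rm Im}\,\mu)\sum_xm_x^2H_x=0$, so $\mu$ is real. The spectrum of $L$ is real by reversibility. \endproof

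The case $\Pi_x=\id$ with the Euclidean metric is \cite[Theorem~4.9(2)]{Ma:gra}.

\begin{example} For the Euclidean metric on a $d$-regular graph, $d\ge2$, we have $\gamma=d-2$, and this bound is attained on every such graph. Choose a cycle in the graph. Let $\Pi_x$ transpose the two neighbours of $x$ along the cycle if $x$ is on it, and be the identity otherwise. If $u$ is the form $e_+-e_-$ of the cycle then $h_{xw}=2u_x(w)$, and Lemma~\ref{Q} gives $\Delta u\equiv(d-2)u$.
\end{example}

\section{Stable graphs and the canonical edge Laplacian}

We now show that the two hypotheses of Theorem~\ref{return} cannot be dropped, in a form strong enough to classify the graphs on which $\Delta$ is always stable. We then study the canonical connection in more detail.

\subsection{Graphs on which every Markov connection is stable}

\begin{lemma}\label{sub} Suppose that a connected subgraph $\Gamma'\subseteq\Gamma$, not necessarily induced, has a positive metric and a Markov connection whose edge Laplacian $\Delta'$ has an eigenvalue of negative real part. Then the same is true of $\Gamma$. The metric on $\Gamma$ can be taken edge-symmetric if that on $\Gamma'$ is.
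\end{lemma}
\proof Give every arrow outside $\Gamma'$ the weight $t>0$, and extend $\sigma$ as the identity on all 2-steps not contained in $\Gamma'$. This obeys (\ref{sym}) and is Markov for every $t$. Formula (\ref{DP}) defines an operator $\Delta_t$ depending continuously on $t\ge0$. Let $\rho$ be the restriction of 1-forms to the arrows of $\Gamma'$. As $\sigma$ does not mix the 2-steps in $\Gamma'$ with the others, $\rho P_{xw}=P'_{xw}\rho$ for each arrow of $\Gamma'$, where $P'$ denotes transport on $\Gamma'$. Hence $\rho\Delta_0=\Delta'\rho$. Since $\rho$ is onto, $\Spec(\Delta')\subseteq\Spec(\Delta_0)$. By continuity, $\Delta_t$ has an eigenvalue of negative real part for small $t>0$. \endproof

\begin{example}\label{cycle} On any polygon take the non-reversible metric $\lambda_{x,x+1}=2$, $\lambda_{x,x-1}=1$ and the connection of return type with
\[ \Pi_x=\begin{pmatrix}1/2&1/2\\1&0\end{pmatrix}\]
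in the order $x+1,x-1$. The vector $(2,1)$ is stationary, as required. Here $k_{x,x+1}=\frac12$ and $k_{x,x-1}=1$, and for $u=e_+$ we have $h_{x,x+1}=\frac12$ and $h_{x,x-1}=-1$. Lemma~\ref{Q} gives
\[ \Delta e_+\equiv\left(3+2(\tfrac12-2)\right)e_++(-\tfrac12+1)e_-=\tfrac12e_-\equiv-\tfrac12e_+,\]
so $-\frac12$ is an eigenvalue.
\end{example}

\begin{example}\label{square} Take a square with consecutive vertices $0,1,2,3$ and one further edge from $0$ to $v$, where $v$ is either $2$ or a new vertex. We use the Euclidean metric. For $\{i,i'\}=\{1,3\}$, let $\sigma$ act by
\[ \omega_{0i2}\mapsto\omega_{0i'2},\quad \omega_{2i0}\mapsto\omega_{2i'0},\quad \omega_{i0i}\leftrightarrow\omega_{i2i},\]
\[ \omega_{0i0}\mapsto\tfrac12(\omega_{0i0}+\omega_{0v0}),\quad \omega_{0v0}\mapsto\tfrac12(\omega_{010}+\omega_{030})\]
and fix all other 2-steps. Its matrix is doubly stochastic, so it is a Markov connection. For either choice of $v$, (\ref{P}) gives
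\[ P_{0i}\omega_{i0}=\theta_0-\omega_{0i},\quad P_{2i}\omega_{i0}=\omega_{2i},\quad P_{i2}\omega_{2i}=P_{i0}\omega_{0i'}=\theta_i-\omega_{i0},\]
\[ P_{i0}\omega_{0i}=\tfrac12\omega_{i0},\quad P_{v0}\omega_{0i}=\tfrac12\omega_{v0},\quad P_{wv}\omega_{v0}=\delta_{w,0}\theta_0.\]
By the last of these, $Z=A\theta+\C\omega_{v0}$ is invariant under $\Delta$. It contains $\omega_{21}+\omega_{23}$. The forms $\xi=\omega_{10}+\omega_{30}$ and $\eta=\omega_{01}+\omega_{03}$ are independent modulo $Z$, and $P_{i0}\eta\equiv-\frac12\omega_{i0}$. Working modulo $Z$, (\ref{DP}) gives
\[ \Delta\xi=2\xi+2\eta-\tfrac12\xi-\xi=\tfrac12\xi+2\eta,\quad \Delta\eta=3\eta+\xi+\tfrac12\eta=\xi+\tfrac72\eta.\]
This matrix has trace 4 and determinant $-\frac14$, so $\Delta$ has the eigenvalue $2-\frac12\sqrt{17}<0$.
\end{example}

\begin{theorem}\label{main} On a connected graph $\Gamma$:

(1) The edge Laplacian is stable for every positive metric and every Markov connection iff $\Gamma$ is a tree.

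(2) The edge Laplacian is stable for every reversible metric and every Markov connection iff $\Gamma$ contains no square and is not a polygon. The same holds with `edge-symmetric' in place of `reversible'.
\end{theorem}
\proof (1) On a tree every positive metric is reversible and every Markov connection is of return type, so Theorem~\ref{return}(2) gives stability. Any other graph contains a polygon, and we apply Lemma~\ref{sub} to Example~\ref{cycle}.

(2) If $\Gamma$ has no square then every Markov connection is of return type. If it is also not a polygon then Theorem~\ref{return}(2) gives stability. Conversely, a polygon with the Euclidean metric and the Maurer-Cartan connection has two zero modes. If $\Gamma$ contains a square and is not a polygon then, being connected, it has a further edge meeting that square. So it contains one of the two graphs in Example~\ref{square}. Lemma~\ref{sub} then provides an edge-symmetric metric and a Markov connection with an eigenvalue of negative real part. \endproof

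\subsection{Jordan form of the canonical edge Laplacian}

From now on $\sigma=\id$. Then $P_{wx}u_x=u_x(w)\theta_w$ and (\ref{DP}) becomes
\begin{equation}\label{can} \Delta\omega_{xy}=d_x\omega_{xy}+(\lambda_{xy}\delta_x-2\lambda_{yx}\delta_y)\theta.\end{equation}
This is the weighted version of the block triangular form found in the proof of \cite[Theorem~4.9]{Ma:gra}, and what remains is to account for the off-diagonal block. (The corresponding question for the non-backtracking matrix, another operator on arrows, is studied in \cite{HLR}.) For a number $\mu$, let $V_\mu=\{x\ |\ d_x=\mu\}$, let $n_\mu=\sum_{x\in V_\mu}(\deg(x)-1)$, and define subspaces of $A$ by
\begin{align*} U_\mu&={\rm image}(2L-\mu)+{\rm span}\{\lambda_{xy}\delta_x-2\lambda_{yx}\delta_y\ |\ x\in V_\mu,\ y\in N(x)\},\\
F_\mu&=\{f\in\ker(2L-\mu)\ |\ f(x)=2f(y)\text{ for all }x\in V_\mu,\ y\in N(x)\}.\end{align*}

\begin{theorem}\label{jordan} For the canonical connection and a positive metric:

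(1) The Jordan form of $\Delta$ is determined by
\[ \dim\ker(\Delta-\mu)^r=|V|+n_\mu-\dim\,(2L-\mu)^{r-1}U_\mu,\quad\forall\mu\in\C,\ r\ge1.\]

(2) If the metric is reversible then all Jordan blocks have size at most 2. An eigenvalue $\mu$ has geometric multiplicity $n_\mu+\dim F_\mu$, and exactly $\dim\ker(2L-\mu)-\dim F_\mu$ of its blocks have size 2.

(3) If the metric is reversible then $\Delta$ is diagonalisable iff, for each vertex $x$, every $f\in\ker(2L-d_x)$ is constant on $N(x)$.
\end{theorem}
\proof (1) The space $W=A\theta+\sum_{x\in V_\mu}\Omega^1_x$ has dimension $|V|+n_\mu$. By (\ref{can}) it is invariant and $\Delta-\mu$ is invertible on $\Omega^1/W$, so $\ker(\Delta-\mu)^r\subseteq W$. By (\ref{can}) and $\Delta(f\theta)=2(Lf)\theta$, we have $(\Delta-\mu)W=U_\mu\theta$ and hence $(\Delta-\mu)^rW=((2L-\mu)^{r-1}U_\mu)\theta$. The formula is now rank-nullity on $W$.

(2) Here $L$ is self-adjoint and all eigenvalues $\mu$ of $\Delta$ are real. So $I={\rm image}(2L-\mu)$ obeys $(2L-\mu)I=I$ and $I^\perp=\ker(2L-\mu)$. As $I\subseteq U_\mu$, we have $(2L-\mu)^{r-1}U_\mu=I$ for $r\ge2$. Thus
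\[ \dim\ker(\Delta-\mu)^r=n_\mu+\dim\ker(2L-\mu),\quad\forall r\ge2,\]
and no block has size greater than 2. By (\ref{rev}), the inner product of $\lambda_{xy}\delta_x-2\lambda_{yx}\delta_y$ with $f$ is $m_x\lambda_{xy}(f(x)-2f(y))$. Hence $U_\mu^\perp=F_\mu$ and $\dim\ker(\Delta-\mu)=n_\mu+\dim F_\mu$. The difference of the two dimensions counts the blocks of size 2.

(3) If $2Lf=d_xf$ then evaluating at $x$ gives $2\sum_y\lambda_{xy}f(y)=d_xf(x)$. So $f$ is constant on $N(x)$ iff $f(x)=2f(y)$ for all $y\in N(x)$. The stated condition therefore says that $F_\mu=\ker(2L-\mu)$ for all $\mu$, and we apply (2). \endproof

We call $\mu$ {\em shared} if it lies in both parts of (\ref{split}), that is, if $\ker(2L-\mu)\ne0$ and $n_\mu>0$. Majid's sufficient condition is that there is no shared eigenvalue. It implies the condition in (3), which is empty at a vertex of degree 1. In the next result, the reduction modulo a prime is in the spirit of the treatment of integer eigenvalues of trees in \cite{GMS}.

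\begin{corollary}\label{nec} For the Euclidean metric, every shared eigenvalue is an even integer $\mu=2k$. Suppose that
\begin{enumerate}
\item every edge has an endpoint of degree $\mu$, or
\item some prime divides $k$ but not the number of spanning trees of $\Gamma$.
\end{enumerate}
Then $\Delta$ has exactly $\dim\ker(L-k)\ge1$ Jordan blocks of size 2 at $\mu$. In particular, on a regular graph, or on a tree with no vertex of degree 2, $\Delta$ is diagonalisable iff the two parts of its spectrum are disjoint.
\end{corollary}
\proof A shared $\mu$ is a positive integer and $\mu/2$ is an eigenvalue of the integer matrix $L$. Being rational and an algebraic integer, $\mu/2$ is an integer. It remains to show that $F_\mu=0$. This space is defined by linear equations over $\Z$, so if it is nonzero then it contains an integer-valued $f$ whose values have no common factor.

(1) Across each edge, one value of $f$ is twice the other. By connectedness, $f$ is everywhere positive or everywhere negative. But $Lf=kf$ with $k\ne0$ implies $\sum_xf(x)=0$.

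(2) Let $p$ be such a prime. By the matrix-tree theorem, the principal minors of $L$ of order $|V|-1$ equal the number of spanning trees, so the kernel of $L$ modulo $p$ consists of the constants. As $p$ divides $k$, the values of $f$ are all congruent to some $c$ modulo $p$. Since $V_\mu$ is nonempty, $f(x)=2f(y)$ for some arrow, so $p$ divides $c$. This contradicts the choice of $f$. \endproof

For the $n$-gon, the eigenvalues $2-2\cos(2\pi j/n)$ of $L$ include 1 iff $6$ divides $n$, and then twice. So $\Delta$ has exactly two blocks of size 2 for every such $n$. Failure of diagonalisability for these polygons was noted in \cite{Ma:gra}.

\begin{example}\label{broom} Disjointness is not necessary in general. Take a path with consecutive vertices $c,x,z$, attach an even number $n\ge2$ of leaves to $c$, and use the Euclidean metric. Suppose that $Lf=f$. The equations at the new leaves and at $z$ give $f(c)=f(x)=0$. The equation at $x$ then gives $f(z)=0$, and the one at $c$ says that $f$ sums to zero over the new leaves. So $\ker(L-1)$ has dimension $n-1\ge1$, and $\deg(x)=2$ is shared. However, all of these $f$ vanish on $N(x)$. The only other vertex which is not a leaf is $c$, whose degree $n+1$ is odd and hence not an eigenvalue of $2L$. By Theorem~\ref{jordan}(3), $\Delta$ is diagonalisable. The case $n=2$ has five vertices.
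\end{example}

The converse statements in Theorem~\ref{main} use the freedom to vary the metric. We have not classified the graphs on which every Markov connection is stable for the Euclidean metric alone. By the remark after Theorem~\ref{disc}, this is a strictly larger class than that of Theorem~\ref{main}(2). Also, Markov connections are not in general metric compatible, and the quantum Levi-Civita connections of \cite{BegMa:gra,Ma:tree} can have complex coefficients and need not obey (\ref{sym}). Their edge Laplacians would need a separate treatment.

\end{document}
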